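# Multiple Treatments with Heterogeneous Responses

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study when instruments identify the effect of one treatment relative to another if agents differ both in their treatment effects and in how they trade off the instruments. There are $n+1\ge3$ treatments, continuous treatment-specific instruments with bounded support, and finitely many latent classes, each with its own unknown utility functions and taste distribution. With the usual $n$ instruments, no estimator identifies any weighted average of a pairwise effect unless the classes trade off the instruments at the same rate somewhere on the support. With $n+1$ instruments, the classes and all margin-specific local average treatment effects are generically identified, for any finite number of classes. The result allows two-way flows and needs no next-best alternatives, no covariates, and no restriction on effect heterogeneity beyond smoothness.

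## 1 Introduction

Questions about schooling, training, and health care usually involve more than two options. An instrument that draws agents into one option then draws them from several others, and the researcher wants the effect on each of these margins. Bhuller and Sigstad (2024) determine when two-stage least squares (2SLS) delivers such effects. They show that their *no cross effects* condition amounts to homogeneity in agents' relative responses to the instruments. The main alternatives to 2SLS rely on a related restriction, namely that the instruments act through indices common to all agents. With a binary treatment, homogeneity can be dropped (Mogstad, Torgovitsky and Walters, 2021). We ask whether it can be dropped with three or more.

Consider students who choose between work (0), a two-year college (1), and a four-year college (2), with proximity to each college as instruments. Bringing the four-year college closer reveals the mean of $Y(1)$ among students who leave option 1 for option 2. Bringing the two-year college closer reveals the mean of $Y(2)$ among students who move the other way. If everyone trades off the two distances at the same rate, the two groups coincide at the margin, and the difference in means is a causal effect (Mountjoy, 2022). Otherwise each instrument oversamples the students most sensitive to it, and the difference compares different people.

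We let each agent belong to one of finitely many latent classes. Each class has its own nonparametric utility functions and its own continuous distribution of tastes. Potential outcomes may depend on both class and tastes. There are two main results.

First, under the usual order condition of $n$ instruments for $n+1$ treatments, every estimator needs homogeneity. If relative responses differ throughout the support, no weighted average of a pairwise effect is identified. This holds even if negative weights are allowed and the selection model is known.

Second, one more instrument generically removes the need for homogeneity. In the example, this is a shifter of the value of work. The number of classes, their relative responses, and the effects on all margins are then identified from an arbitrarily small region of instrument values. The number of instruments does not grow with the number of classes.

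The reason is that, when every option has an instrument, each class has a *compensated direction* along which all its utilities rise equally and none of its members switch. With two classes, moving in one class's compensated direction isolates the other class. The two directions span only a plane, but alternating between them generically leads out of that plane, so the whole response can be split by class. With more classes, no direction isolates a single class, and the directions themselves are unknown. Our proofs address both problems.

The paper contributes to the literature on instruments with unordered treatments. Heckman, Urzua and Vytlacil (2008), Tsuda (2022), and Lee and Salanié (2026) use additive utility with common indices, which is our one-class case. Lee and Salanié (2018) allow two-way flows, but need common thresholds that can be varied independently. Mountjoy (2022) assumes that the two marginal groups above have equal mean outcomes. Kirkeboen, Leuven and Mogstad (2016) observe next-best alternatives, and Angrist, Santos and Tecchio (2025) restrict potential outcomes. Goff (2024) and Navjeevan, Pinto and Santos (2023) give general linear criteria for identification in a given selection model. Our first result applies the same duality to continuous instruments, and complements the impossibility theorem of Kaji (2026) for discrete assignments.

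The closest precedent for the second result is Hoshino and Yanagi (2022), who study a binary treatment with latent groups and a separate instrument for each group. Gautier and Hoderlein (2015) allow random coefficients in binary selection, and Fox and Gandhi (2016) identify finitely many types in multinomial choice. Both use large support. Our separation problem is a question about abelian relations in web geometry (Pereira and Pirio, 2015), whose linear version appears in Diaconis and Shahshahani (1984). The proofs adapt the construction of common multiples of differential operators (Ore, 1933) and the counting of Taylor coefficients familiar from Hilbert's thirteenth problem.

Section 2 presents the model and results, Section 3 considers special cases, and Section 4 discusses failures of the conditions. Section 5 concludes. Proofs are in the Appendix.

## 2 Instrumental Variables with Heterogeneous Responses

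### 2.1 Definitions

There are treatments $k\in\{0,\dots,n\}$, with $n\ge2$, and potential outcomes $Y(k)$. The support of $Z=(Z_0,\dots,Z_n)$ is the closure of a bounded open box $\mathcal Z$. An agent has a latent class $C\in\{1,\dots,M\}$ and tastes $\varepsilon=(\varepsilon_0,\dots,\varepsilon_n)$, with $\varepsilon_0=0$. Her potential treatment is

$$T(z)=\arg\max_k\{w_k^C(z_k)+\varepsilon_k\}.$$

We observe $Z$, $T=T(Z)$, and $Y=Y(T)$. The researcher knows an upper bound $\bar M$ on $M$. Overall sensitivity may vary continuously within a class, since a utility $b\,w_k^C+\varepsilon_k$ with random $b>0$ can be divided by $b$.

Write $D_k=\mathbf 1[T=k]$. For $v\in\mathbb R^{n+1}$, let $I_k^c(v)$ indicate that $C=c$ and that $k$ maximizes $v_l+\varepsilon_l$. Define

$$P_k^c(v)=\mathrm E[I_k^c(v)],\qquad H_k^c(v)=\mathrm E[Y(k)I_k^c(v)].$$

Throughout, smooth means infinitely differentiable.

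**Assumption 1** (Exogeneity and Exclusion). $(Y(0),\dots,Y(n),C,\varepsilon)\perp Z$.

**Assumption 2** (Regularity). Each $w_k^c:\mathbb R\to\mathbb R$ is smooth with derivative $\dot w_k^c>0$. Each class has positive probability and a smooth positive density for $(\varepsilon_1,\dots,\varepsilon_n)$. The $Y(k)$ are integrable, and $P_k^c$ and $H_k^c$ are smooth.

Let $w^c(z)=(w_k^c(z_k))_k$, $p_k^c=P_k^c\circ w^c$, and $h_k^c=H_k^c\circ w^c$. The data reveal the sums over classes,

$$p_k(z)=\mathrm E[D_k\mid Z=z]=\sum_cp_k^c(z),\qquad h_k(z)=\mathrm E[YD_k\mid Z=z]=\sum_ch_k^c(z).$$

With $\partial_k=\partial/\partial z_k$, the *relative responses* and the *compensated direction* of class $c$ are

$$r_{kj}^c(z)=\frac{\dot w_k^c(z_k)}{\dot w_j^c(z_j)},\qquad X^c=\sum_{k=0}^n\frac{1}{\dot w_k^c(z_k)}\,\partial_k .$$

Only utility differences matter, so

$$X^cp_k^c=X^ch_k^c=0.\tag{1}$$

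If $r_{kj}^c$ differs across classes, some joint changes in $(z_j,z_k)$ move agents from $j$ to $k$ and others from $k$ to $j$.

Our targets are the margin-specific effects. For $j\ne k$, $t>0$, and the unit vector $e_k$, let

$$\mathrm{LATE}_{jk}(z,t)=\mathrm E[Y(k)-Y(j)\mid T(z)=j,\ T(z+te_k)=k],$$

and let $\Delta_{jk}(z)$ be its limit as $t\downarrow0$.

### 2.2 Identification Results

The first proposition isolates what must be learned.

**Proposition 1.** *Under Assumptions 1 and 2,*

$$\Delta_{jk}=\frac{\sum_c r_{kj}^c\,\partial_jh_k^c-\partial_kh_j}{\partial_kp_j}.\tag{2}$$

*Moreover, $\mathrm{LATE}_{jk}(z,t)$ is the average of $\Delta_{jk}(z+se_k)$ over $s\in[0,t]$, with weights proportional to $-\partial_kp_j(z+se_k)>0$.*

If $r_{kj}^c$ is common to all classes, setting $Y\equiv1$ in (2) shows that it equals $\partial_kp_j/\partial_jp_k$. Then (2) becomes Mountjoy's (2022) estimand, $\partial_jh_k/\partial_jp_k-\partial_kh_j/\partial_kp_j$. Otherwise we need to split $\partial_jh_k$ by class.

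**With $n$ instruments.** Suppose $Z_0$ is constant and the support of $(Z_1,\dots,Z_n)$ is a compact box $B$ with nonempty interior.

**Definition 1.** Let $k\ge1$ and $j\neq k$. Put $J=\{j\}$ if $j\ge1$, and $J=\{1,\dots,n\}\setminus\{k\}$ if $j=0$. Responses are *homogeneous for $(j,k)$ at $z$* if, for each $l\in J$, $r_{kl}^c(z)$ does not depend on $c$.

Let $\mu_k^c(\varepsilon)=\mathrm E[Y(k)\mid C=c,\varepsilon]$. A *weighted effect* of $k$ relative to $j$ is a parameter $\sum_c\int(\mu_k^c-\mu_j^c)\,dW_c$. Here the $W_c$ are finite signed measures, not all zero, that may depend on the selection model. This covers the average effect for every group defined by choice behavior.

**Proposition 2.** *Maintain Assumptions 1 and 2 with $Z_0$ constant, and suppose the selection model is known. Let the outcome be binary, with all $\mu_l^c$ continuous and strictly between zero and one.*

*(i) For $z\in B$, $\Delta_{jk}(z)$ is identified if and only if responses are homogeneous for $(j,k)$ at $z$.*

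*(ii) If they are homogeneous at no point of $B$, no weighted effect of $k$ relative to $j$ is identified.*

Part (ii) concerns the whole distribution of $(Y,T,Z)$, so it applies to every estimator. It also applies to any smaller support, including discrete instruments. With a binary treatment $J$ would be empty, which is why the problem does not arise there.

**With $n+1$ instruments.** Now let $Z_0$ vary. We use two nondegeneracy conditions. Fix $z\in\mathcal Z$ and define the changes in utility differences $\pi^c=(\pi^c_1,\dots,\pi^c_n)$ by

$$\pi_k^c(z')=w_k^c(z_k')-w_k^c(z_k)-w_0^c(z_0')+w_0^c(z_0).$$

Near $z$, $(z_0',\pi^c)$ is a coordinate system. A smooth function $u$ therefore satisfies $X^cu=0$ near $z$ exactly when $u=F\circ\pi^c$ for a smooth $F$. We call the Taylor polynomials of $F$ at zero the *class-$c$ expansions* of $u$ at $z$.

Let $\mathcal P_N$ be the polynomials in $n$ variables of degree at most $N$. Define

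$$R_0=0,\qquad R_{m+1}=R_m+\binom{R_m+n+1}{n+1}.$$

Let $A(z)$ be the linear map that sends $(Q^1,\dots,Q^M)\in(\mathcal P_{R_M})^M$ to the Taylor coefficients at $z$, up to order $R_M$, of $\sum_cQ^c\circ\pi^c$. Its entries are polynomials in the derivatives of the $w_k^c$ at $z$.

**Assumption 3** (Rank). $A(z)$ has the largest rank attained by any model with $M$ classes.

Lemma A.3 constructs an integer $N$ and a nonzero polynomial $\Pi$ on $\mathcal P_N$. Both depend only on $n$ and $\bar M$.

**Assumption 4** (Distinguishable Classes). For each $c$, at least one of the functions $p_k^c,h_k^c$, $k=0,\dots,n$, has a class-$c$ expansion of order $N$ at $z$ on which $\Pi$ is nonzero.

Assumption 3 lets us split a regression function among given classes. Assumption 4 ensures that a class cannot be imitated by others. Each condition excludes only the zeros of a polynomial in finitely many derivatives, so each holds near $z$ if it holds at $z$. The following is our main result.

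**Proposition 3.** *Let a model satisfy Assumptions 1 and 2, and Assumptions 3 and 4 at $z$. Let a second model with at most $\bar M$ classes satisfy Assumptions 1 and 2 and generate the same $p_k$ and $h_k$ near $z$. Then the second model has at least $M$ classes, and exactly $M$ if it satisfies Assumption 3 at $z$.*

*If it has $M$ classes, then, after relabeling, the two models agree at $z$ on all $r_{kj}^c$ and on all derivatives of positive order of $p_k^c$ and $h_k^c$. In particular, $\Delta_{jk}(z)$ is identified for all $j\ne k$.*

Thus $M$ is identified within the model defined by the assumptions. It is the smallest number of classes that fits the data. Since $\Delta_{jk}$ is continuous, Propositions 1 and 3 give:

**Corollary 1.** *Under Assumptions 1 and 2, with Assumptions 3 and 4 holding on a dense subset of $\mathcal Z$, every $\mathrm{LATE}_{jk}(z,t)$ with $z,z+te_k\in\mathcal Z$ is identified.*

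Proposition 3 also identifies the ratios $(\prod_{l\ne k}\partial_l)h_k^c\big/(\prod_{l\ne k}\partial_l)p_k^c$. These are the means of $Y(k)$ among class-$c$ agents who are indifferent between all treatments at $z$. All $n+1$ treatments can therefore be compared on the same population.

To state that the conditions are generic, start from any selection model satisfying Assumption 2. View $P_0^c$ as a function of the $n$ utility differences. Perturb the $w_k^c$ and $P_0^c$ by smooth functions supported in fixed compact sets whose interiors contain all arguments reached on the support of $Z$. Give the perturbations the $C^\infty$ topology.

**Proposition 4.** *All sufficiently small perturbations define selection models. Among them, those that satisfy Assumptions 3 and 4 at a given $z$ contain an open dense set. Those that satisfy them on a dense subset of $\mathcal Z$ form a residual set. In both statements, Assumption 4 is met by the functions $p_0^c$.*

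The generic set thus depends on selection alone. On that set, identification holds for every outcome that satisfies Assumptions 1 and 2.

### 2.3 Testable Implications

The extra instrument also makes the model testable. With one class, (1) says that all the functions $p_k$ and $h_k$ are constant along one direction. With $M$ classes, Lemma A.1 shows that, near each point of an open dense set, they all solve the same nontrivial linear differential equation. The equation depends only on the $w_k^c$. It must therefore also hold for other outcomes and in subsamples defined by pre-determined covariates, provided the corresponding functions are smooth.

## 3 Special Cases

### 3.1 Two Classes and Three Treatments

With $M=2$, $n=2$, and known utility functions, the split by class has a closed form. Write $[X^1,X^2]=X^1X^2-X^2X^1$. From $h_k=h_k^1+h_k^2$ and (1),

$$X^1h_k^2=X^1h_k,\qquad X^2h_k^2=0,\qquad [X^1,X^2]h_k^2=-X^2X^1h_k .$$

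These are three linear equations for the gradient of $h_k^2$, with observed right-hand sides. They have a unique solution whenever $X^1$, $X^2$, and $[X^1,X^2]$ are linearly independent. This is the bracket condition of Chow (1939).

**Example 1.** Let $z_k>0$ be the income offered under option $k$. On the support, class 1 has $w_k^1=z_k$ and class 2 has $w_k^2=-1/z_k$. The three vector fields have components $(1)_k$, $(z_k^2)_k$, and $(2z_k)_k$. By the Vandermonde formula, they are independent whenever $z_0,z_1,z_2$ are distinct. All margin-specific effects then follow from first and second derivatives of observed regressions, whatever the taste distributions. $\square$

### 3.2 A Direct Effect of the Extra Instrument

A shifter of the baseline option, such as a local wage, may affect $Y(0)$ directly. It is then a semi-instrument in the sense of Bruneel-Zupanc (2023). This does not disturb the identification of $\Delta_{jk}$ for $k\ge1$. Formula (2) holds $z_0$ fixed along the change that defines the effect, and only $h_k$ has to be split by class. It suffices that Assumption 4 be met by functions other than $h_0^c$, as in Proposition 4.

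## 4 If the Conditions Fail

Assumption 3 cannot simply be removed. Identification comes from differences in curvature across classes, and it can fail when all utilities are linear.

**Example 2.** Let $n=2$, $M=2$, and $w_k^c=\beta_k^cz_k$, with each relative response differing between the classes. Take outcomes as in Proposition 2. The cross product $\xi=X^1\times X^2$ is a constant vector with no zero component, and both fields annihilate $u(z)=\xi\cdot z$. The perturbation in the proof of Proposition 2 can therefore add $\delta u$ to $h_k^1$ and subtract it from $h_k^2$ on $\mathcal Z$, for small $\delta$. The data are unchanged, while the numerator of (2) moves by $\delta(r_{kj}^1-r_{kj}^2)\xi_j\ne0$. $\square$

Our results have further limits. Proposition 3 does not cover a continuum of classes. It also does not cover instruments, such as judge indicators, that are not tied to particular treatments. Genericity does not establish the conditions for a given parametric family. Finally, the orders of differentiation in the proofs grow quickly with $M$, and we prove nothing about estimation.

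## 5 Conclusion

With multiple treatments and the usual number of instruments, the need for homogeneous relative responses extends from 2SLS to every estimator. An instrument for the baseline treatment changes this. It generically separates any finite number of latent response classes and identifies the effect on every margin. A design that shifts the value of all options can therefore identify effects that a design with one fewer instrument cannot.

## References

Angrist, J., A. Santos and O. Tecchio (2025). One instrument, many treatments. NBER Working Paper 34607.

Bhuller, M. and H. Sigstad (2024). 2SLS with multiple treatments. arXiv:2205.07836.

Bochnak, J., M. Coste and M.-F. Roy (1998). *Real Algebraic Geometry*. Springer.

Bruneel-Zupanc, C. (2023). Don't (fully) exclude me, it's not necessary! Causal inference with semi-IVs. arXiv:2303.12667.

Chow, W.-L. (1939). Über Systeme von linearen partiellen Differentialgleichungen erster Ordnung. *Mathematische Annalen* 117.

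Diaconis, P. and M. Shahshahani (1984). On nonlinear functions of linear combinations. *SIAM Journal on Scientific and Statistical Computing* 5.

Fox, J. and A. Gandhi (2016). Nonparametric identification and estimation of random coefficients in multinomial choice models. *RAND Journal of Economics* 47.

Gautier, E. and S. Hoderlein (2015). A triangular treatment effect model with random coefficients in the selection equation. Working paper.

Goff, L. (2024). When does IV identification not restrict outcomes? arXiv:2406.02835.

Heckman, J., S. Urzua and E. Vytlacil (2008). Instrumental variables in models with multiple outcomes: The general unordered case. *Annales d'Économie et de Statistique* 91/92.

Hoshino, T. and T. Yanagi (2022). Estimating marginal treatment effects under unobserved group heterogeneity. *Journal of Causal Inference* 10.

Kaji, T. (2026). A LATE-targeting experimental design for multi-arm RCTs. arXiv:2610.25667.

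Kirkeboen, L., E. Leuven and M. Mogstad (2016). Field of study, earnings, and self-selection. *Quarterly Journal of Economics* 131.

Lee, S. and B. Salanié (2018). Identifying effects of multivalued treatments. *Econometrica* 86.

Lee, S. and B. Salanié (2026). Treatment effects with targeting instruments. arXiv:2007.10432.

McFadden, D. (1981). Econometric models of probabilistic choice. In *Structural Analysis of Discrete Data with Econometric Applications*. MIT Press.

Mogstad, M., A. Torgovitsky and C. Walters (2021). The causal interpretation of two-stage least squares with multiple instrumental variables. *American Economic Review* 111.

Mountjoy, J. (2022). Community colleges and upward mobility. *American Economic Review* 112.

Navjeevan, M., R. Pinto and A. Santos (2023). Identification and estimation in a class of potential outcomes models. Working paper.

Ore, O. (1933). Theory of non-commutative polynomials. *Annals of Mathematics* 34.

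Pereira, J. V. and L. Pirio (2015). *An Invitation to Web Geometry*. Springer.

Tsuda, T. (2022). Treatment effects with multidimensional unobserved heterogeneity: Identification of the marginal treatment effect. arXiv:2209.11444.

## A Appendix: Proofs

The main result rests on three lemmas. The principal symbol of a differential operator $\sum_{|\alpha|\le R}a_\alpha\partial^\alpha$ of order $R$ is the polynomial $\sum_{|\alpha|=R}a_\alpha\xi^\alpha$.

**Lemma A.1.** *Let $X^1,\dots,X^m$ be smooth, nowhere-zero vector fields on a nonempty open set in $\mathbb R^{n+1}$. On some nonempty open subset there is a linear differential operator $\mathcal L$ of order $R_m$, with smooth coefficients, such that:*

*(a) $\mathcal Lu=0$ wherever $u$ is smooth and $X^iu=0$ locally for some $i$;*

*(b) its principal symbol is $\prod_i\langle\xi,X^i\rangle^{q_i}$ for integers $q_i\ge0$.*

*Proof.* We construct an operator of order at most $R_m$ by induction, starting from the identity. Let $\mathcal L$ work for the first $m-1$ fields, and put $X=X^m$. Define $\mathcal L_0=\mathcal L$ and $\mathcal L_{i+1}=X\mathcal L_i-\mathcal L_iX$. Each $\mathcal L_i$ has order at most $R_{m-1}$, so it is a vector of $b=\binom{R_{m-1}+n+1}{n+1}$ coefficient functions.

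Let $q\le b$ be the smallest integer such that $\mathcal L_0,\dots,\mathcal L_q$ are linearly dependent at every point. On some nonempty open set, $\mathcal L_0,\dots,\mathcal L_{q-1}$ are independent. There $\mathcal L_q=\sum_{i<q}a_i\mathcal L_i$, with smooth $a_i$ by Cramer's rule. Writing $X^{\circ i}$ for the $i$-fold iterate of $X$, set

$$\mathcal L'=\Big(X^{\circ q}-\sum_{i<q}a_iX^{\circ i}\Big)\mathcal L .$$

This operator annihilates whatever $\mathcal L$ does. If $Xu=0$, then $X^{\circ i}\mathcal Lu=\mathcal L_iu$ for all $i$, so $\mathcal L'u=0$. Its symbol is that of $\mathcal L$ times $\langle\xi,X\rangle^q$, and its order is at most $R_m$. Composing on the left with $X$ as often as needed makes the order exactly $R_m$. $\square$

**Lemma A.2.** *Let Assumption 3 hold at $z$. If $u^1,\dots,u^M$ are smooth, and $X^cu^c=0$ and $\sum_cu^c=0$ near $z$, then $\nabla u^c(z)=0$ for every $c$.*

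*Proof.* Write $R=R_M$. The class expansions of the $u^c$ form an element of $\ker A(z)$. It suffices to show that every $Q\in\ker A(z)$ has $\nabla Q^c(0)=0$ for all $c$.

The rank of $A$ is maximal, so it is unchanged by small changes in $z$ or in the derivatives of $w$. The kernel therefore varies smoothly. By continuity, it is enough to prove the claim at a dense set of nearby points. By Lemma A.1, we may thus assume that $\mathcal L$ exists near $z$ for $X^1,\dots,X^M$.

Fix $c$ and $k\ge1$. Add $\tau(z_k'-z_k)^R$ to $w_k^c(z_k')$, and call the resulting map $A_\tau$. For any $Q$,

$$A_\tau Q=A_0Q+\tau\,\frac{\partial Q^c}{\partial\pi_k}(0)\,(z_k'-z_k)^R,$$

since all other new terms have degree above $R$. Given $Q\in\ker A_0$, choose a smooth curve $Q_\tau\in\ker A_\tau$ with $Q_0=Q$. Differentiating $A_\tau Q_\tau=0$ at $\tau=0$ shows that

$$\frac{\partial Q^c}{\partial\pi_k}(0)\,(z_k'-z_k)^R\in\operatorname{range}A_0 .$$

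The functional $u\mapsto(\mathcal Lu)(z)$ depends only on the Taylor coefficients of $u$ up to order $R$. By Lemma A.1(a), it vanishes on the range of $A_0$. By Lemma A.1(b), its value on $(z_k'-z_k)^R$ is $R!\prod_i\dot w_k^i(z_k)^{-q_i}>0$. Hence $\partial Q^c/\partial\pi_k(0)=0$. $\square$

**Lemma A.3.** *There are an integer $N$ and a nonzero polynomial $\Pi$ on $\mathcal P_N$, depending only on $n\ge2$ and $\bar M$, with the following property. Let $w^0,\dots,w^m$ be utility profiles as in Assumption 2, with $1\le m\le2\bar M-1$. Let $u^0,\dots,u^m$ be smooth on a nonempty open set $V$, with $X^iu^i=0$ and $u^0=u^1+\dots+u^m$. Suppose $\Pi$ is nonzero on the order-$N$ class-0 expansion of $u^0$ at every point of $V$. Then $X^0$ is parallel to some $X^i$, $i\ge1$, on a nonempty open subset of $V$.*

*Proof.* By repeating profiles and adding zero functions, take $m=2\bar M-1$. Let $R=R_m$ and $d_N=\dim\mathcal P_N=\binom{N+n}{n}$. Since $n\ge2$, we can choose $N\ge R$ with

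$$d_{N-R}>2\bar M(n+1)N .$$

*Construction of $\Pi$.* Let $\theta\in\mathbb R^{2\bar M(n+1)N}$ list the derivatives of orders $1,\dots,N$ of all the $w_k^i$ at a point. Let $E(\theta)$ be the set of $Q\in\mathcal P_N$ for which there are $Q^1,\dots,Q^m\in\mathcal P_N$ such that all Taylor coefficients of

$$Q\circ\pi^0-\sum_{i\ge1}Q^i\circ\pi^i$$

vanish at that point up to order $N$. This is a linear subspace determined by $\theta$. Let $\mathcal B$ be the union of those $E(\theta)$ whose dimension is at most $d_N-d_{N-R}$.

We use standard facts about semialgebraic sets (Bochnak, Coste and Roy, 1998, Chapter 2). Projections preserve semialgebraicity and do not raise dimension. A family has dimension at most that of its base plus that of its largest fiber. A set of less than full dimension lies in the zero set of a nonzero polynomial. Here

$$\dim\mathcal B\le2\bar M(n+1)N+d_N-d_{N-R}<d_N ,$$

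so some nonzero polynomial $\Pi$ vanishes on $\mathcal B$.

*Verification.* Suppose the conclusion fails. Then $X^0$ is parallel to no $X^i$ on an open dense subset of $V$. Choose $z$ in this subset at which the operator $\mathcal L$ of Lemma A.1 exists for $X^1,\dots,X^m$. Let $\theta$ be the derivatives at $z$.

For $Q\in E(\theta)$, the Taylor coefficients of $\mathcal L(Q\circ\pi^0)$ at $z$ vanish up to order $N-R$. Restrict this function to the hyperplane $z_0'=z_0$, on which $\pi^0$ is a coordinate system. The restriction equals $\bar{\mathcal L}Q$, for a differential operator $\bar{\mathcal L}$ in $n$ variables whose principal symbol at zero is

$$\sigma(\zeta)=\prod_{i\ge1}\langle\zeta,d\pi^0X^i\rangle^{q_i}.$$

The kernel of $d\pi^0$ is spanned by $X^0$. Hence no factor vanishes identically, and $\sigma\neq0$.

If $Q$ is homogeneous of degree $d+R$, then $\bar{\mathcal L}Q$ equals $\sigma(\partial)Q$ plus terms of degree above $d$. The operator $\sigma(\partial)$ maps homogeneous polynomials of degree $d+R$ onto those of degree $d$, because its adjoint is multiplication by $\sigma$, which is injective. By induction on the degree, the map from $Q\in\mathcal P_N$ to the order-$(N-R)$ Taylor polynomial of $\bar{\mathcal L}Q$ is onto $\mathcal P_{N-R}$.

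Since $E(\theta)$ lies in the kernel of this map, its dimension is at most $d_N-d_{N-R}$. Hence $E(\theta)\subset\mathcal B$. But the class-0 expansion of $u^0$ at $z$ belongs to $E(\theta)$, so $\Pi$ vanishes on it. This is a contradiction. $\square$

*Proof of Proposition 1.* We apply the symmetry of random utility demand (McFadden, 1981) with outcome weights. Let

$$G(v)=\mathrm E\big[Y(k)\mathbf 1[C=c]\big(\max_l(v_l+\varepsilon_l)-\max_l\varepsilon_l\big)\big].$$

Ties have probability zero. By dominated convergence, $G$ is continuously differentiable with $\partial G/\partial v_l=\mathrm E[Y(k)I_l^c(v)]$. In particular, $\partial G/\partial v_k=H_k^c$ is smooth. Schwarz's theorem then gives

$$\frac{\partial}{\partial v_k}\mathrm E[Y(k)I_j^c(v)]=\frac{\partial H_k^c}{\partial v_j}.$$

When only $z_k$ rises, everyone who leaves $j$ goes to $k$, and nobody enters $j$. Let $S$ indicate that $T(z)=j$ and $T(z+te_k)=k$. Integrating along $z+se_k$,

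$$\mathrm E[S]=-\int_0^t\partial_kp_j\,ds,\qquad \mathrm E[Y(j)S]=-\int_0^t\partial_kh_j\,ds,\qquad \mathrm E[Y(k)S]=-\int_0^t\sum_cr_{kj}^c\,\partial_jh_k^c\,ds .$$

Each taste density is bounded away from zero on compact sets, so $\partial_kp_j^c<0$. Both claims follow. $\square$

*Proof of Proposition 2.* Put $x_l=-\varepsilon_l$ and $v_l^c(z)=w_l^c(z_l)-w_0^c(z_0)$. An agent maximizes $v_l-x_l$, with $v_0=x_0=0$. Each $v^c$ is a diffeomorphism of $\mathbb R^n$ onto an open box. Let $f_c(x)$ be the taste density in class $c$ times the class probability.

On $\mathbb R^n$, write $d_l$ for the $l$th partial derivative, and set $d_0=-\sum_{l\ge1}d_l$ and $\mathcal D_k=\prod_{l\ne k}(-d_l)$. For $g\in C_c^\infty(\mathbb R^n)$, define

$$\Phi_kg(v)=\int g(x)\,\mathbf 1[x_k-x_l\le v_k-v_l\text{ for all }l]\,dx .$$

In the coordinates $y_l=v_k-v_l$, $l\ne k$, we have $\partial/\partial y_l=-d_l$, and $\Phi_kg$ is the cumulative integral of $g$. Hence $\Phi_kg$ is smooth, and $\Phi_k\mathcal D_k\Psi=\Psi$ for $\Psi\in C_c^\infty(\mathbb R^n)$.

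For small $\delta$, adding $\delta g_c/f_c$ to $\mu_k^c$ gives a valid binary outcome and adds $\delta(\Phi_kg_c)\circ v^c$ to $h_k^c$. The distribution of the data is unchanged if $\sum_c(\Phi_kg_c)\circ v^c=0$ on $B$. Let $b$ bound all utility differences $|v^c_l-v^c_{l'}|$ on $B$. The following perturbations leave the data unchanged, with unlisted components equal to zero:

(a) $g_c$ is supported where $x_k-x_l>b$ for some $l$;

(b) $g_c=\mathcal D_k\Psi$, with $\Psi$ supported outside $v^c(B)$;

(c) $g_c=\mathcal D_k(\psi\circ(v^c)^{-1})$ and $g_{c'}=-\mathcal D_k(\psi\circ(v^{c'})^{-1})$, with $\psi\in C_c^\infty(\mathbb R^n)$.

The same holds with $j$ in place of $k$.

*Part (i).* For $j=0$, equation (1) gives $r_{k0}^c\partial_0h_k^c=-\sum_{l\ge1}r_{kl}^c\partial_lh_k^c$, and $r_{kk}^c=1$. So for every $j$, the only unobserved term in (2) is $\pm\sum_c\sum_{l\in J}r_{kl}^c\partial_lh_k^c$. Under homogeneity this term is observed. Otherwise, perturbation (c) changes it by $\pm\delta V^{cc'}\psi(z)$, where

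$$V^{cc'}=\sum_{l\in J}(r_{kl}^c-r_{kl}^{c'})\,\partial_l .$$

This change is nonzero for suitable $c$, $c'$, and $\psi$.

*Part (ii).* Suppose a weighted effect is identified. Then the measures $\lambda_c=W_c/f_c$, viewed as distributions in $x$, jointly annihilate perturbations (a)–(c) for both $j$ and $k$.

By (a), each $\lambda_c$ is supported where $x_k-x_l\le b$ and $x_j-x_l\le b$ for all $l$. Define $\rho_c=(\prod_{l\ne j,k}d_l)\lambda_c$. Then

$$\langle\lambda_c,\mathcal D_k\Psi\rangle=\langle d_j\rho_c,\Psi\rangle,\qquad \langle\lambda_c,\mathcal D_j\Psi\rangle=\langle d_k\rho_c,\Psi\rangle .$$

By (b), $d_k\rho_c$ is supported in the box $v^c(B)$. From any point outside this box, one of the two rays in the directions $\pm e_k$ misses the box. Near that ray, $\rho_c$ is constant in $x_k$. It vanishes far along the ray, because its support lies in $\{|x_k-x_j|\le b\}$. So $\rho_c$ is also supported in $v^c(B)$.

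We can therefore write $\langle\rho_c,\Psi\rangle=\langle s_c,\dot w_k^c\cdot(\Psi\circ v^c)\rangle$ for a distribution $s_c$ supported in $B$. Perturbation (c) for treatment $j$ shows that $\langle s_c,\partial_k\psi\rangle$ does not depend on $c$. Since the supports are compact, all $s_c$ equal a common $s$. Perturbation (c) for treatment $k$ then gives

$$\langle s,V^{cc'}\psi\rangle=0\quad\text{for all }\psi,\ c,\ c'.$$

In coordinates that straighten $V^{cc'}$, this says that $s$ is constant along the flow. The support of $s$ is thus invariant under the local flow of every $V^{cc'}$.

Suppose $s\ne0$, and let $z$ be the lexicographically largest point of its support. The coordinate $z_k$ is constant along each flow, and the $l$th component of $V^{cc'}$ depends only on $(z_k,z_l)$. A coordinate that is initially at rest therefore stays at rest. If $V^{cc'}(z)\ne0$, flowing forward or backward would raise the first moving coordinate and leave the earlier ones fixed. This contradicts the choice of $z$. So all $V^{cc'}$ vanish at $z\in B$, which contradicts the hypothesis.

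Hence $s=0$ and $(\prod_{l\ne k}d_l)\lambda_c=0$. In the coordinates $y_l=x_k-x_l$, the distribution $\lambda_c$ is supported where every $y_l\le b$. A distribution with such support vanishes if its derivative in some $y_l$ does. Removing one derivative at a time gives $\lambda_c=0$ for all $c$. This contradicts $W\neq0$. $\square$

*Proof of Proposition 3.* Mark the second model with tildes. Choose a neighborhood $O$ of $z$ on which the observed functions agree and Assumptions 3 and 4 hold, with Assumption 4 met by the same functions throughout. If the second model satisfies Assumption 3 at $z$, let it do so on $O$. Let $V\subset O$ be any nonempty open set.

*Step 1: each true class appears in the second model.* Two true fields $X^c$ and $X^{c'}$ cannot be parallel on an open subset of $O$. Otherwise $u^c=\pi_1^c$ and $u^{c'}=-\pi_1^c$ would contradict Lemma A.2.

Let $u^c$ be the function singled out for class $c$ by Assumption 4. Because the observed functions agree, $u^c$ equals the sum of the second model's class components minus the other true components. There are at most $2\bar M-1$ such terms, and each is annihilated by its own compensated direction. By Lemma A.3 and the previous paragraph, $X^c$ is parallel to some $\tilde X^{\sigma(c)}$ on a nonempty open subset of $V$.

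Shrinking $V$ once for each $c$, we obtain a map $\sigma$ that works on all of $V$. It is injective, since no two true fields are parallel on an open set. Thus $\tilde M\ge M$.

*Step 2: the number of classes.* Suppose the second model satisfies Assumption 3. For each of its classes $d$, let $u^d=\tilde p_0^d-p_0^c$ if $d=\sigma(c)$, and let $u^d=\tilde p_0^d$ if $d$ is outside the range of $\sigma$. On $V$ these functions sum to zero and satisfy $\tilde X^du^d=0$. By Lemma A.2, their gradients vanish. Since $\partial_1\tilde p_0^d<0$, no $d$ lies outside the range of $\sigma$. Hence $\tilde M=M$.

*Step 3: the class components.* Now let $\tilde M=M$, so that $\sigma$ is a bijection. Parallel compensated directions imply $\tilde r_{kj}^{\sigma(c)}=r_{kj}^c$ on $V$. The functions $\tilde h_k^{\sigma(c)}-h_k^c$ sum to zero and are annihilated by $X^c$. By Lemma A.2 for the true model, their gradients vanish on $V$, and hence so do all higher derivatives. The same argument applies to $p_k^c$.

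*Step 4: passing to $z$.* The initial set $V$ was arbitrary. These equalities therefore hold on a sequence of open sets converging to $z$. Along a subsequence, $\sigma$ is the same. By continuity they hold at $z$, and (2) gives $\tilde\Delta_{jk}(z)=\Delta_{jk}(z)$. $\square$

*Proof of Proposition 4.* Small perturbations preserve $\dot w_k^c>0$. In the notation of the proof of Proposition 2, adding $\Psi$ to $P_0^c$ amounts to adding $\mathcal D_0\Psi$ to $f_c$. This function has compact support and integrates to zero. For small $\Psi$, the density stays positive and the class probability is unchanged. The other $P_k^c$ change by the smooth functions $\Phi_k\mathcal D_0\Psi$.

Assumption 3 fails only where all minors of $A(z)$ of the maximal size vanish. This is a proper algebraic subset of the space of derivatives of $w$. Assumption 4 holds if $\Pi$ is nonzero on the expansion of each $p_0^c$. Both conditions are open.

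Both can also be achieved by arbitrarily small perturbations. Adding polynomials times a cutoff function moves the derivatives of $w$ freely, and then those of the $P_0^c$. The conditions at a given $z$ thus hold on an open dense set. The perturbations form a Fréchet space, so Baire's theorem, applied to a countable dense set of points $z$, gives the last claim. $\square$
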